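\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sinc}{\mathop{\rm sinc}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{\Huge\sc Geodesic Mat\'ern Random Fields in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
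We prove that on every Cartan--Hadamard manifold of bounded geometry the Mat\'ern functions of the geodesic distance are covariances at all sufficiently short length scales. This settles the question for positive definite matrices of every order. For smoothness $\nu$ and Hermitian matrices of large order $n$, the admissible inverse length scales form a half-line starting at $(1+o(1))(n^2+2\nu)/(2\sqrt2\,\pi)$. For real matrices the transition has the same order of magnitude. The fields can be represented by applying a square root of the covariance to a white noise, as in the construction of Baldi and Rossi.
\end{abstract}

\noindent{\it AMS subject classification:} 60G60, 43A35, 43A90, 58J35
\smallskip

\noindent{\it Key words and phrases:} Gaussian random fields, Mat\'ern covariance, positive definite matrices, convolution square roots

\section{Introduction}

Gaussian fields indexed by a curved space have become a common tool in statistics. The cones $\cP_n(\R)$ and $\cP_n(\C)$ of positive definite matrices, with their affine invariant distance, are among the index sets most in demand, since diffusion tensors and covariance matrices take their values there. The simplest candidate for a covariance on such a space is
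\begin{equation}\label{kernel}
R(x,y)=\varphi(\lambda\, d(x,y))\ ,
\end{equation}
where $\varphi$ is a Euclidean isotropic model, $d$ is the geodesic distance and $1/\lambda$ is a length scale. The usual choices are the Mat\'ern functions $\varphi_\nu$, $\nu>0$, which include $\varphi_{1/2}(r)=e^{-r}$, and the functions $e^{-r^q}$. The kernel (\ref{kernel}) need not be positive definite. When it is, we call $\lambda$ \emph{admissible}.

Most of the known results are negative. For $e^{-r}$ every $\lambda$ is admissible on real and complex hyperbolic spaces (\cite{FaHa}), but not on the cones (\cite{FLH}). On spheres no $\lambda$ is admissible for $\varphi_\nu$ if $\nu>\frac12$ (\cite{Gn}). The same happens for $e^{-r^2}$ on non-Euclidean symmetric spaces (\cite{DMOS}, where some low dimensional cases are treated numerically). Feragen and Hauberg \cite{FeHa} observed that on finite samples whole ranges of $\lambda$ do give positive matrices, and proposed the study of these ranges as an open problem.

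The closest earlier work is the recent paper of Li \cite{Li} on the cones. It shows that, for each $\nu$, small values of $\lambda$ are not admissible in any order $n\ge2$, that a fixed $\lambda$ is not admissible when $n$ is large, and that all large $\lambda$ are admissible in order two. To our knowledge it has remained open whether a Mat\'ern kernel, or even $e^{-\lambda d}$, has a single admissible $\lambda$ in order $n\ge 3$.

We answer this question in the affirmative, in a much wider setting. On every Cartan--Hadamard manifold of bounded geometry, all large $\lambda$ are admissible for each $\varphi_\nu$ and for $e^{-r^q}$, $1\le q<2$ (Theorem \ref{main}). The same holds for random sections of vector bundles (Theorem \ref{bundle}). On the cones of order $n\ge3$ the restriction $q\ge1$ is necessary (Theorem \ref{equiv}).

On the cones we also locate the transition. A value $\lambda$ is admissible for $\varphi_\nu$ as soon as
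$$
\lambda^2\ge\frac{n^3-n}{12}+\frac{(n^2+2\nu)^2}{50}
$$
(Theorem \ref{explicit}). On $\cP_n(\C)$, for large $n$, the admissible values form a half-line whose endpoint is asymptotic to $(n^2+2\nu)/(2\sqrt2\,\pi)$ (Theorem \ref{sharp}). On $\cP_n(\R)$ we determine the order of magnitude of the transition, but not the constant, which we leave open.

The form of our fields resembles the construction of Baldi and Rossi \cite{BR}, who represent an isotropic Gaussian field on a compact homogeneous space as a white noise tested against the translates of a convolution square root of its covariance (for such roots on noncompact groups see \cite{Go}). They extract the root from a function known to be positive definite. Here positive definiteness has to be proved. On a general manifold we compare the kernel with an operator made from the heat semigroup. On $\cP_n(\C)$ we study the sign of the Fourier transform, whose square root then gives the field, as in \cite{BR}.

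Several ingredients are borrowed. The comparison of the Gaussian kernel with the heat kernel is the first step of the parametrix of \cite{MP}, and mixtures of heat kernels are used in \cite{BTMD} to define Mat\'ern fields spectrally. The spherical transform is the test of positivity in \cite{DMOS}. For $e^{-\lambda d}$ on a compact manifold with boundary whose distance is regular, positivity for large $\lambda$ was obtained by pseudodifferential methods in \cite{GGL}, with a threshold that depends on the compact set.

The paper is arranged in this way. \S2 describes the white noise construction and the functions $\varphi$ that we consider. \S3 contains the basic operator inequality, from which the fields are built in \S4 and the random sections in \S5. In \S6 we prove the converse on symmetric spaces. \S7 computes the Fourier transform of the Mat\'ern kernel on $\cP_n(\C)$ and \S8 deduces the thresholds. A geometric lemma is proved in the Appendix.

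\section{Positive definite kernels and white noise}

We denote by $\X$ a \emph{Cartan--Hadamard} manifold of dimension $D$, that is, a complete simply connected Riemannian manifold with nonpositive sectional curvature. We always assume that it has \emph{bounded geometry}: the curvature tensor and each of its covariant derivatives are bounded. This is automatic if $\X$ is homogeneous or covers a compact manifold.

The Laplace--Beltrami operator $\Delta\le0$ is essentially self-adjoint on $C_c^\infty(\X)$ (\cite{BMS}), so that its domain consists of all $u\in L^2(\X)$ such that $\Delta u\in L^2(\X)$. Inequalities between self-adjoint operators are meant in the sense of quadratic forms. The value of a constant $C$ may change from line to line.

Let $S$ be a white noise, i.e. a linear isometry from the real space $L^2(\X)$ into a space of centered jointly Gaussian r.v.'s. For an isometry $g$ of $\X$ we write $L_gf(x)=f(g^{-1}x)$.

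\begin{prop}\label{root}
Let $R$ be a continuous symmetric kernel on $\X$ that defines a bounded operator $\cR$ on $L^2(\X)$. Assume that $\cR=QQ^*$ for a bounded operator $Q$. Then there exist functions $f_x\in L^2(\X)$ such that the Gaussian field $T_x=S(f_x)$ has covariance $R$. If $Q$ commutes with a group $G$ of isometries, then $f_{gx}=L_gf_x$ for $g\in G$.
\end{prop}
\begin{proof}
Let $u_{x,\varepsilon}$ be the uniform probability density on the ball $B(x,\varepsilon)$. As $R$ is continuous,
$$
\langle Q^*u_{x,\varepsilon},Q^*u_{y,\varepsilon'}\rangle=\langle \cR u_{x,\varepsilon},u_{y,\varepsilon'}\rangle\longrightarrow R(x,y)\qquad\mbox{as }\varepsilon,\varepsilon'\to0\ .
$$
The case $y=x$ shows that $Q^*u_{x,\varepsilon}$ is a Cauchy family. Its limit $f_x$ satisfies $\langle f_x,f_y\rangle=R(x,y)$. The last claim follows from $L_gu_{x,\varepsilon}=u_{gx,\varepsilon}$.
\end{proof}

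If $\X=G/K$ and $K$ fixes $x_0$, then $f=f_{x_0}$ is $K$-invariant and $T_{gx_0}=S(L_gf)$, which is the field of \cite{BR}, \S4.

\begin{definition}\label{mixture}
A function $\varphi:[0,\infty)\to\R$ is a \emph{regular mixture} of index $\nu>0$ if
\begin{equation}\label{mix}
\varphi(r)=\int_0^\infty e^{-r^2/4t}\,w(t)\,dt\ ,
\end{equation}
where $w$ is a probability density such that $c_1t^{\nu-1}\le w(t)\le c_2t^{\nu-1}$ for $0<t\le t_0$, with $c_1,c_2,t_0>0$. We say that $\varphi$ \emph{decays exponentially} if $\varphi(r)\le Ce^{-br}$ for some $b>0$.
\end{definition}

\begin{example}\label{examples}\rm
a) The choice $w(t)=t^{\nu-1}e^{-t}/\Gamma(\nu)$ gives the \emph{Mat\'ern function}
$$
\varphi_\nu(r)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\nu K_\nu(r)\ .
$$
It decays exponentially, and $\log\varphi_\nu(r)\sim-r$ as $r\to\infty$.

b) Let $0<q<2$. Then $e^{-r^q}=\E[e^{-r^2Z}]$, where $Z$ is a positive stable r.v. of index $q/2$. The density of $Z$ is asymptotic to $c\,z^{-1-q/2}$ at infinity (\cite{Fe}, XVII.6), so that the density of $1/(4Z)$ is of order $t^{q/2-1}$ near $0$. Hence $e^{-r^q}$ is a regular mixture of index $q/2$. It decays exponentially if and only if $q\ge1$.\qed
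\end{example}

\begin{remark}\label{moment}\rm
If $\varphi(r)\le Ce^{-br}$, then $\int_0^\infty e^{ct}w(t)\,dt<\infty$ for $c=b^2/2$. Indeed, keeping only the values $t\ge s$ in (\ref{mix}) with $r=bs$, we find
$$
\int_s^\infty w(t)\,dt\le e^{b^2s/4}\varphi(bs)\le Ce^{-3b^2s/4}\ .
$$
\qed
\end{remark}

\section{The Gaussian kernel and the heat semigroup}

Let $\gamma_t(r)=(4\pi t)^{-D/2}e^{-r^2/4t}$ and let $G_t$ be the integral operator with kernel $\gamma_t(d(x,y))$. This kernel is symmetric, and it is smooth because $d^2$ is smooth on $\X\times\X$. In general $G_t$ is not a positive operator. The aim of this section is to control its negative part.

Fix $y\in\X$ and an orthonormal basis of $T_y\X$. The corresponding normal coordinates $v\in\R^D$ cover the whole of $\X$, and $r=d(x,y)=|v|$. We call a function of $v$ \emph{tame} if the function and each of its partial derivatives are bounded by $Ce^{C|v|}$, where $C$ may depend on the order of the derivative but not on $y$ or on the basis. The next lemma is proved in the Appendix.

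\begin{lemma}\label{tame}
In normal coordinates the density $J$ of the volume and the coefficients of $\Delta$ are tame. Moreover $0\le r\,\partial_r\log J\le Cr^2$.
\end{lemma}

\begin{lemma}\label{schur}
For every $a\ge0$ there is a constant $C$ such that, for all $t>0$, an integral operator whose kernel is bounded in modulus by $e^{a\,d(x,y)}\gamma_t(d(x,y))$ has norm at most $Ce^{Ct}$.
\end{lemma}
\begin{proof}
The bound is symmetric in $x$ and $y$. By the Schur test and Lemma \ref{tame}, the norm is at most $C\int_{\R^D}e^{b|v|}\gamma_t(|v|)\,dv$ for some $b$. Since $b|v|\le|v|^2/(8t)+2b^2t$, this integral is at most $2^{D/2}e^{2b^2t}$.
\end{proof}

\begin{prop}\label{basic}
For every integer $p\ge1$ there is a constant $C_p$ such that, for all $t>0$,
\begin{equation}\label{form}
\pm\bigl(G_t-e^{t\Delta}\bigr)\le C_p\sqrt t\,e^{C_pt}\,(I-t\Delta)^{-p}\ .
\end{equation}
\end{prop}
\begin{proof}
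Let $B=G_t-e^{t\Delta}$ and $A=I-t\Delta$. The operator $B$ is self-adjoint, and it is bounded by Lemma \ref{schur}.

a) We first prove that
\begin{equation}\label{small}
\|B\|\le Cte^{Ct}\ .
\end{equation}
On functions of $r=d(x,y)$ the Laplacian in the variable $x$ acts as $\partial_r^2+(\frac{D-1}r+\partial_r\log J)\partial_r$. As $\gamma_s$ solves the Euclidean heat equation,
\begin{equation}\label{defect}
(\partial_s-\Delta_x)\,\gamma_s(r)=\frac{r\,\partial_r\log J}{2s}\,\gamma_s(r)\ .
\end{equation}
By Lemma \ref{tame} the r.h.s. is bounded by $Cr^2s^{-1}\gamma_s(r)\le C\gamma_{2s}(r)$.

Let $u\in C_c^\infty(\X)$ and $U(s)=G_su$. The Gaussian decay of the kernel dominates the exponential growth of the volume. Therefore $s\mapsto U(s)$ is continuously differentiable in $L^2(\X)$ for $s>0$, takes its values in the domain of $\Delta$, and tends to $u$ as $s\to0$. Duhamel's formula gives
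$$
Bu=\int_0^te^{(t-s)\Delta}(\partial_s-\Delta)U(s)\,ds\ .
$$
By (\ref{defect}) and Lemma \ref{schur} the integrand has norm at most $Ce^{Cs}\|u\|$, whence (\ref{small}).

b) Next we prove that $B$ maps $L^2(\X)$ into the domain of $A^{2p}$ and that
\begin{equation}\label{smooth}
\|A^{2p}B\|\le Ce^{Ct}\ .
\end{equation}
By Lemma \ref{tame}, $\Delta^j$ is a differential operator of order $2j$ with tame coefficients. Moreover $|\partial_v^\beta\gamma_t(|v|)|\le C_\beta\, t^{-|\beta|/2}\gamma_{2t}(|v|)$. Thus, for $j\le 2p$,
$$
\bigl|t^j\Delta_x^j\,\gamma_t(r)\bigr|\le C(1+t)^je^{Cr}\gamma_{2t}(r)\ ,
$$
and Lemma \ref{schur} gives $\|t^j\Delta^jG_t\|\le Ce^{Ct}$. The spectral theorem gives $\|A^{2p}e^{t\Delta}\|\le\sup_{z\ge0}(1+z)^{2p}e^{-z}$, and (\ref{smooth}) follows.

c) By (\ref{small}) and (\ref{smooth}),
$$
\|A^pBu\|^2=\langle A^{2p}Bu,Bu\rangle\le m^2\|u\|^2\ ,\qquad m=C\sqrt t\,e^{Ct}\ .
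$$
Hence $B=A^{-p}Y$ with $\|Y\|\le m$, and $B^2=BB^*=A^{-p}YY^*A^{-p}\le m^2A^{-2p}$. The square root is operator monotone, so that $|B|\le mA^{-p}$. Since $\pm B\le|B|$, this proves (\ref{form}).
\end{proof}

\section{Construction of the Gaussian fields}

Let $\varphi$ be a regular mixture of index $\nu$ that decays exponentially. We set
$$
k=\nu+\frac D2\ ,\qquad F(z)=\int_0^\infty t^{D/2}e^{-tz}w(t)\,dt\ ,\quad z\ge0\ .
$$
Up to a constant factor $F(|\xi|^2)$ is the Fourier transform of $\varphi(|\cdot|)$ on $\R^D$. Restricting the integral to $t\le t_0/(1+z)$ we see that
\begin{equation}\label{lower}
F(z)\ge c_3(1+z)^{-k}
\end{equation}
for some $c_3>0$. Our approximate square root is the operator
$$
Q_0=(4\pi)^{D/4}\lambda^{-D/2}\,F(-\Delta/\lambda^2)^{1/2}\ ,
$$
which would be an exact root of (\ref{kernel}) if $\X$ were flat. It is bounded, self-adjoint and injective. In particular it has dense range.

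\begin{prop}\label{factor}
For all large $\lambda$ the kernel $\varphi(\lambda d(x,y))$ defines a bounded operator $\cR_\lambda$, and
\begin{equation}\label{QEQ}
\cR_\lambda=Q_0(I+E_\lambda)Q_0\ ,
\end{equation}
where $E_\lambda$ is self-adjoint, commutes with the isometries of $\X$, and $\|E_\lambda\|\le C/\lambda$.
\end{prop}
\begin{proof}
Fix an integer $p>k+1$ and let $c$ be as in Remark \ref{moment}. By (\ref{mix}),
$$
\cR_\lambda=(4\pi)^{D/2}\lambda^{-D}\int_0^\infty t^{D/2}\,G_{t/\lambda^2}\,w(t)\,dt\ ,
$$
and by Lemma \ref{schur} this integral converges for large $\lambda$. If $G_{t/\lambda^2}$ is replaced by $e^{t\Delta/\lambda^2}$, the r.h.s. becomes $Q_0^2$. Hence, as soon as $C_p/\lambda^2\le c/2$, Proposition \ref{basic} gives
$$
\pm(\cR_\lambda-Q_0^2)\le\frac{C_p}\lambda\,(4\pi)^{D/2}\lambda^{-D}\,W(-\Delta/\lambda^2)\ ,
$$
where
$$
W(z)=\int_0^\infty t^{(D+1)/2}e^{ct/2}(1+tz)^{-p}\,w(t)\,dt\ .
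$$
The contribution of $t\le t_0$ to $W(z)$ is at most
$$
C\int_0^{t_0}t^{k-1/2}(1+tz)^{-p}\,dt\le C(1+z)^{-k-1/2}\ .
$$
The contribution of $t>t_0$ is at most $C(1+t_0z)^{-p}$, by Remark \ref{moment}. Thanks to (\ref{lower}) we obtain $W\le CF$ on $[0,\infty)$, and therefore
$$
\bigl|\langle(\cR_\lambda-Q_0^2)u,u\rangle\bigr|\le\frac C\lambda\,\|Q_0u\|^2\ ,\qquad u\in L^2(\X)\ .
$$
As $Q_0$ has dense range, there is a unique bounded self-adjoint $E_\lambda$ such that $\cR_\lambda-Q_0^2=Q_0E_\lambda Q_0$, and $\|E_\lambda\|\le C/\lambda$. Both $\cR_\lambda$ and $Q_0$ commute with the isometries. By uniqueness so does $E_\lambda$.
\end{proof}

\begin{theorem}\label{main}
Let $\X$ be a Cartan--Hadamard manifold of bounded geometry and $\varphi$ a regular mixture that decays exponentially, for instance $\varphi_\nu$, $\nu>0$, or $e^{-r^q}$, $1\le q<2$. There exists $\lambda_0$ such that, for every $\lambda\ge\lambda_0$, the kernel $\varphi(\lambda d(x,y))$ is strictly positive definite on $\X$. It is the covariance of a Gaussian field $T_x=S(f_x)$, where $f_{gx}=L_gf_x$ for every isometry $g$.
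\end{theorem}
\begin{proof}
Choose $\lambda_0$ so that (\ref{QEQ}) holds with $\|E_\lambda\|\le\frac12$ for $\lambda\ge\lambda_0$. Then
$$
Q=Q_0(I+E_\lambda)^{1/2}
$$
satisfies $QQ^*=\cR_\lambda$ and commutes with the isometries. Proposition \ref{root} gives the field.

It remains to prove strictness. Assume that $\sum_ja_jf_{x_j}=0$ for distinct points $x_j$ and let $u_\varepsilon=\sum_ja_ju_{x_j,\varepsilon}$. Then $Q^*u_\varepsilon\to0$, and also $Q_0u_\varepsilon\to0$ since $I+E_\lambda$ is invertible. Every $\psi\in C_c^\infty(\X)$ is in the domain of all powers of $\Delta$, so that by (\ref{lower}) $\psi=Q_0\chi$ for some $\chi\in L^2(\X)$. Thus $\sum_ja_j\psi(x_j)=\lim\langle Q_0u_\varepsilon,\chi\rangle=0$ for every $\psi$, and all the $a_j$ vanish.
\end{proof}

\begin{remark}\rm (The connection with spectral Mat\'ern fields)
For $\varphi=\varphi_\nu$ we have
$$
Q_0^2=(4\pi)^{D/2}\,\frac{\Gamma(k)}{\Gamma(\nu)}\,\lambda^{2\nu}(\lambda^2-\Delta)^{-k}\ .
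$$
Up to normalization this is the covariance operator used in \cite{LRL}, \cite{BTMD}, \cite{ASTB} as a replacement for (\ref{kernel}). By (\ref{QEQ}),
$$
(1-C/\lambda)\,Q_0^2\le\cR_\lambda\le(1+C/\lambda)\,Q_0^2\ .
$$
So the two models give the same variance to every linear functional of the field, up to a relative error $O(1/\lambda)$.\qed
\end{remark}

\section{Random sections of vector bundles}

Let $\mathscr E$ be a Euclidean or Hermitian vector bundle on $\X$ with a metric connection $\nabla$. We assume that the curvature of $\nabla$ and each of its covariant derivatives are bounded. An example is a homogeneous bundle on a symmetric space with its canonical connection, such as a spin line bundle on the hyperbolic plane. Denote by $\Pi_{xy}:\mathscr E_y\to\mathscr E_x$ the parallel transport along the geodesic from $y$ to $x$.

\begin{theorem}\label{bundle}
Let $\varphi$ be a regular mixture that decays exponentially. For all large $\lambda$ the kernel $\varphi(\lambda d(x,y))\,\Pi_{xy}$ is the covariance of a Gaussian random section of $\mathscr E$.
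\end{theorem}
\begin{proof}
We replace $\Delta$ by $\Delta^{\mathscr E}=-\nabla^*\nabla$, which is again essentially self-adjoint (\cite{BMS}), and give $G_t$ the kernel $\gamma_t(d(x,y))\Pi_{xy}$. Since $\Pi_{xy}^*=\Pi_{yx}$, $G_t$ is self-adjoint. Lemma \ref{schur} holds with the operator norm of the kernel in place of its modulus.

Trivialize $\mathscr E$ by parallel transport along the rays issued from $y$. In this trivialization $\Pi_{xy}$ is the identity matrix, and the coefficients of $\Delta^{\mathscr E}$ are tame (Remark \ref{tame-bundle}). Part b) of the proof of Proposition \ref{basic} is therefore unchanged. The covariant derivative of $\Pi_{xy}$ in the radial direction vanishes, so that (\ref{defect}) becomes
$$
(\partial_s-\Delta^{\mathscr E}_x)\bigl(\gamma_s(r)\Pi_{xy}\bigr)=\frac{r\,\partial_r\log J}{2s}\,\gamma_s(r)\,\Pi_{xy}-\gamma_s(r)\,\Delta^{\mathscr E}_x\Pi_{xy}\ .
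$$
The new term is bounded by $Ce^{Cr}\gamma_s(r)$, and (\ref{small}) follows as before from Lemma \ref{schur}.

Part c) and Proposition \ref{factor} use only these bounds and the spectral theorem. Hence the operator with kernel $\varphi(\lambda d)\Pi$ is of the form $QQ^*$ for large $\lambda$. As in Proposition \ref{root}, for $e\in\mathscr E_x$ the sections $Q^*(u_{x,\varepsilon}\Pi_{\cdot\,x}e)$ converge to a limit $f_{x,e}$, which is linear in $e$, and
$$
\langle f_{y,e'},f_{x,e}\rangle=\varphi(\lambda d(x,y))\,\langle\Pi_{xy}e',e\rangle\ .
$$
If $S$ is a real, resp. complex, white noise on the square integrable sections, the relations $\langle e,T_x\rangle=S(f_{x,e})$ define the required random section.
\end{proof}

\section{Symmetric spaces and cones of matrices}

On the cone $\cP_n(\C)$ of positive definite Hermitian matrices the affine invariant distance is
$$
d(A,B)=\Bigl(\sum_{j=1}^n\log^2\mu_j\Bigr)^{1/2}\ ,
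$$
where the $\mu_j$ are the eigenvalues of $A^{-1}B$. The group $GL_n(\C)$ acts transitively by the isometries $A\mapsto gAg^*$, and we take the identity matrix as the origin $x_0$. The same formula gives the distance of $\cP_n(\R)$. Both cones are homogeneous Cartan--Hadamard manifolds (\cite{Bh}, Chapter 6), so that Theorem \ref{main} applies to them.

\begin{remark}\label{embed}\rm
The inclusion $\cP_n(\R)\subset\cP_n(\C)$ and the maps $A\mapsto A\oplus I$ preserve $d$. The map
$$
\cP_m(\C)\ni A+iB\ \longmapsto\ \begin{pmatrix}A&-B\\ B&A\end{pmatrix}\in\cP_{2m}(\R)
$$
doubles the multiplicities of the $\mu_j$, hence it multiplies $d$ by $\sqrt2$. A positive definite kernel remains so when it is restricted to a subset.\qed
\end{remark}

We shall use two known bounds. Let $G$ be a connected noncompact simple Lie group with finite center, not locally isomorphic to $SO(m,1)$ or $SU(m,1)$, and let $K$ be a maximal compact subgroup. Let $\pi$ be a unitary representation of $G$ without nonzero invariant vectors and $v$ a $K$-invariant unit vector. Then (\cite{Co}, \cite{CHH}) there are $b,C>0$, depending only on $G/K$, such that
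\begin{equation}\label{cowling}
|\langle\pi(g)v,v\rangle|\le Ce^{-b\,d(gx_0,x_0)}\ .
\end{equation}
If $G=SL_n(\R)$, $n\ge3$, and $g={\rm diag}(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n>0$, then (\cite{Oh}, Theorem 1.1)
\begin{equation}\label{oh}
|\langle\pi(g)v,v\rangle|\le\prod_{i=1}^{\lfloor n/2\rfloor}\Xi\Bigl(\frac{a_i}{a_{n+1-i}}\Bigr)\ ,
\end{equation}
where the Harish-Chandra function of $PGL_2(\R)$ satisfies $\Xi(s)\le C(1+\log s)s^{-1/2}$ for $s\ge1$.

Suppose that $\lambda$ is admissible on $G/K$ for a regular mixture $\varphi$. Then $\psi(g)=\varphi(\lambda d(gx_0,x_0))$ is a continuous positive definite function on $G$, so that $\psi(g)=\langle\pi(g)v,v\rangle$ for some unitary representation $\pi$ and unit vector $v$. As $\psi=1$ on $K$, $v$ is $K$-invariant. Write $v=v_0+v_1$, where $v_0$ is the projection of $v$ on the $G$-invariant vectors. Then $\psi(g)=\|v_0\|^2+\langle\pi(g)v_1,v_1\rangle$. The last term vanishes at infinity by (\ref{cowling}), and so does $\psi$. Therefore $v_0=0$, and the bounds (\ref{cowling}) and (\ref{oh}) apply to $\psi$.

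\begin{theorem}\label{equiv}
Let $\X$ be an irreducible symmetric space of noncompact type, other than a real or complex hyperbolic space, or one of the cones $\cP_n(\R)$, $\cP_n(\C)$ with $n\ge3$. For a regular mixture $\varphi$ the following are equivalent:

a) some $\lambda>0$ is admissible;

b) all large $\lambda$ are admissible;

c) $\varphi$ decays exponentially.

\noindent In particular $e^{-r^q}$, $0<q<2$, has an admissible $\lambda$ if and only if $q\ge1$.
\end{theorem}
\begin{proof}
Theorem \ref{main} shows that c) implies b), which implies a). If a) holds, then (\ref{cowling}) gives $\varphi(\lambda r)\le Ce^{-br}$. For the cones we apply this to the subspace $SL_3(\R)/SO(3)$.
\end{proof}

On real and complex hyperbolic spaces $d$ is a negative definite kernel (\cite{FaHa}), so that for $q\le1$ every $\lambda$ is admissible for $e^{-r^q}$. Together with Theorems \ref{main} and \ref{equiv}, this decides the existence of an admissible $\lambda$ for every $0<q<2$ on every irreducible symmetric space of noncompact type.

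\begin{prop}\label{small-lambda}
If $n\ge3$ and $\lambda$ is admissible for $\varphi_\nu$ on $\cP_n(\R)$ or on $\cP_n(\C)$, then $\lambda\ge(\lfloor n/2\rfloor/8)^{1/2}$.
\end{prop}
\begin{proof}
Let $j=\lfloor n/2\rfloor$, $h>0$, and let $g\in SL_n(\R)$ be diagonal, with first $j$ entries $e^h$ and last $j$ entries $e^{-h}$. Then $d(gx_0,x_0)=2h\sqrt{2j}$, and (\ref{oh}) gives
$$
\varphi_\nu\bigl(2\lambda h\sqrt{2j}\bigr)\le\bigl(C(1+2h)e^{-h}\bigr)^j\ .
$$
Taking logarithms and letting $h\to\infty$ we obtain $2\lambda\sqrt{2j}\ge j$.
\end{proof}

\section{Fourier transforms on the Hermitian cone}

In this section $\X=\cP_n(\C)=GL_n(\C)/U(n)$, $n\ge2$. Thus $D=n^2$ and $k=\nu+n^2/2$. A $U(n)$-invariant, or \emph{radial}, function on $\X$ is a symmetric function of the vector $H\in\R^n$ of the logarithms of the eigenvalues, and $d(x,x_0)=|H|$. Let
$$
\rho=\Bigl(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2\Bigr)\ ,\qquad|\rho|^2=\frac{n^3-n}{12}\ ,\qquad V(\xi)=\prod_{i<j}(\xi_i-\xi_j)\ .
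$$
Weyl's denominator formula, in which $\sigma$ runs over the permutations, reads
\begin{equation}\label{weyl}
\delta(H):=\prod_{i<j}2\sinh\frac{H_i-H_j}2=\sum_\sigma\sgn(\sigma)\,e^{\langle\sigma\rho,H\rangle}\ .
\end{equation}
We recall some classical facts (\cite{He}, Chapter I \S5 and Chapter IV \S\S5, 7), denoting by $c$ various positive constants. The volume of $\X$ has radial part $c\,\delta(H)^2dH$. The spherical functions $\phi_\xi$, $\xi\in\R^n$, are positive definite, and for a radial $f$ with $f\delta\in L^1(\R^n)$ the spherical transform is
\begin{equation}\label{transform}
\widehat f(\xi)=\int_\X f\,\overline{\phi_\xi}\,dx=\frac c{V(-i\xi)}\int_{\R^n}f(H)\,\delta(H)\,e^{-i\langle\xi,H\rangle}\,dH\ .
\end{equation}
Up to a constant it extends to a unitary map from the radial functions of $L^2(\X)$ onto the symmetric functions of $L^2(\R^n,V(\xi)^2d\xi)$. If $f\in L^2(\X)$ is radial and continuous and $\widehat fV^2$ is integrable, then
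\begin{equation}\label{inversion}
f=c\int_{\R^n}\widehat f(\xi)\,\phi_\xi\,V(\xi)^2\,d\xi\ .
\end{equation}
Finally, let $h\in L^2(\X)$ be radial. Identifying functions on $\X$ with their pullbacks on the group and writing $\breve h(g)=\overline{h(g^{-1})}$, the convolution $h*\breve h$ is given by the r.h.s. of (\ref{inversion}) with $|\widehat h|^2$ in place of $\widehat f$.

Let $\sinc x=(\sin x)/x$ and let $\tau$ be a r.v. with density $t^{k-1}e^{-t}/\Gamma(k)$ on $(0,\infty)$. For $\eta\in\R^n$ we define
$$
\Phi(\eta)=\prod_{i<j}\sinc(\eta_i-\eta_j)\ ,\qquad\Psi(\eta)=\E\bigl[\Phi(\tau\eta)\bigr]\ .
$$
Note that $\Psi$ depends on $n$ and $\nu$, but not on $\lambda$.

\begin{prop}\label{criterion}
Let $\lambda>|\rho|$ and $a=\lambda^2-|\rho|^2$. Then $\lambda$ is admissible for $\varphi_\nu$ on $\cP_n(\C)$ if and only if
\begin{equation}\label{ball}
\Psi(\eta)\ge0\qquad\mbox{for }\ |\eta|\le\frac1{2\sqrt a}\ \cdotp
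\end{equation}
In this case the kernel is the covariance of a field $T_{gx_0}=S(L_gh)$ with $h\in L^2(\X)$ radial.
\end{prop}
\begin{proof}
By (\ref{weyl}) and a Gaussian integration,
$$
\int_{\R^n}e^{-|H|^2/4t}\,\delta(H)\,e^{-i\langle\xi,H\rangle}\,dH=(4\pi t)^{n/2}e^{t(|\rho|^2-|\xi|^2)}\,\delta(-2it\xi)\ .
$$
Moreover $\delta(-2it\xi)/V(-i\xi)=(2t)^{n(n-1)/2}\Phi(t\xi)$. So the transform of $e^{-|H|^2/4t}$ is
$$
c\,t^{n^2/2}e^{t(|\rho|^2-|\xi|^2)}\,\Phi(t\xi)\ .
$$
Now let
$$
f(H)=\varphi_\nu(\lambda|H|)=\frac{\lambda^{2\nu}}{\Gamma(\nu)}\int_0^\infty e^{-|H|^2/4t}\,t^{\nu-1}e^{-\lambda^2t}\,dt\ .
$$
Since $|\delta(H)|\le n!\,e^{|\rho||H|}$ and $\lambda>|\rho|$, the function $f\delta$ belongs to $L^1\cap L^2$. Hence $f\in L^2(\X)$, and Fubini's theorem gives
\begin{equation}\label{fhat}
\widehat f(\xi)=c\int_0^\infty t^{k-1}e^{-t(a+|\xi|^2)}\,\Phi(t\xi)\,dt=\frac c{(a+|\xi|^2)^k}\ \Psi\Bigl(\frac\xi{a+|\xi|^2}\Bigr)\ .
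\end{equation}
The map $\xi\mapsto\xi/(a+|\xi|^2)$ sends $\R^n$ onto the closed ball of radius $1/(2\sqrt a)$. Therefore (\ref{ball}) is equivalent to $\widehat f\ge0$. Also $\widehat fV^2$ is integrable, because $|\Psi|\le1$ and $2k>n(n-1)+n$, so that (\ref{inversion}) holds.

If $\widehat f\ge0$, its square root belongs to $L^2(V^2d\xi)$. It is therefore the transform of a radial $h\in L^2(\X)$, which is real as $\widehat f$ is even. By (\ref{inversion}) $f=h*\breve h$, and the field $S(L_gh)$ has covariance $\varphi_\nu(\lambda d)$.

Conversely, if $\lambda$ is admissible, then for every radial $u\in C_c^\infty(\X)$
$$
0\le\int_\X\int_\X\varphi_\nu(\lambda d(x,y))\,u(x)\overline{u(y)}\,dx\,dy=c\int_{\R^n}\widehat f\,|\widehat u|^2\,V^2\,d\xi\ .
$$
The function $\widehat f$ is bounded, continuous and symmetric, and the $\widehat u$ are dense among the symmetric functions of $L^2(V^2d\xi)$. Hence $\widehat f\ge0$.
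\end{proof}

The ball in (\ref{ball}) shrinks as $\lambda$ increases. We thus have

\begin{cor}\label{monotone}
If $\lambda>|\rho|$ is admissible for $\varphi_\nu$ on $\cP_n(\C)$, then so is every larger value.
\end{cor}

\begin{example}\rm
Let $n=2$, so that $k=\nu+2$ and $|\rho|^2=\frac12$. With $b=|\eta_1-\eta_2|$,
$$
\Psi(\eta)=\frac{{\rm Im}\,(1-ib)^{-\nu-1}}{(\nu+1)\,b}=\frac{\sin\bigl((\nu+1)\arctan b\bigr)}{(\nu+1)\,b\,(1+b^2)^{(\nu+1)/2}}\ \cdotp
$$
On the ball (\ref{ball}) $b$ ranges over $[0,(2\lambda^2-1)^{-1/2}]$. Therefore a value $\lambda>1/\sqrt2$ is admissible if and only if $(\nu+1)\arcsin\frac1{\sqrt2\,\lambda}\le\pi$.\qed
\end{example}

\section{The critical length scale}

By Proposition \ref{criterion} we have to find how far from the origin $\Psi$ first becomes negative. We use two properties of the Gamma distribution. The first one is
\begin{equation}\label{median}
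\P(\tau\le k)>\tfrac12\ .
\end{equation}
Indeed $\P(\tau\le k)$ and $\P(\tau>k)$ are the same multiple of $\int_1^\infty s^{-k-1}e^{-k/s}ds$ and of $\int_1^\infty s^{k-1}e^{-ks}ds$ respectively, and $s-1/s>2\log s$ for $s>1$. The second one is Chernoff's bound:
\begin{equation}\label{chernoff}
\P(\tau\ge ks)\le e^{-k(s-1-\log s)}\quad(s>1)\ ,\qquad\P(\tau\le ks)\le e^{-k(s-1-\log s)}\quad(s<1)\ .
\end{equation}
Furthermore $\sinc$ decreases on $[0,\pi]$, and the maximum of $|\sinc|$ on $[\pi,\infty)$ is $0.217\ldots$, whereas $\sinc\frac52=0.239\ldots$\ . Hence
\begin{equation}\label{sinc}
|\sinc y|\le\sinc x\qquad\mbox{if }\ 0\le x\le\tfrac52\ ,\ \ y\ge x\ .
\end{equation}

\begin{lemma}\label{sign}
Let $B_\theta$ be the closed ball of $\R^n$ with center $0$ and radius $\theta/(\sqrt2\,k)$.

a) For all $n\ge2$ and $\nu>0$, $\Psi>0$ on $B_{5/2}$.

b) If $\frac52<\theta<\pi$, then $\Psi>0$ on $B_\theta$ for $n\ge n_0(\theta)$.

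c) If $\pi<\theta<2\pi$, then $\Psi$ takes a negative value on $B_\theta$ for $n\ge n_0(\theta)$.

\noindent The integer $n_0(\theta)$ does not depend on $\nu$.
\end{lemma}
\begin{proof}
Let $\theta<\pi$, $\eta\in B_\theta$ and $x_{ij}=k|\eta_i-\eta_j|$. Then $x_{ij}\le\sqrt2\,k|\eta|\le\theta$, so that
\begin{equation}\label{left}
\Phi(\tau\eta)\ge\Phi(k\eta)>0\qquad\mbox{for }\tau\le k\ .
\end{equation}

a) By (\ref{sinc}), $|\Phi(\tau\eta)|\le\Phi(k\eta)$ for $\tau>k$. Using (\ref{left}) and (\ref{median}),
$$
\Psi(\eta)\ge\Phi(k\eta)\bigl(\P(\tau\le k)-\P(\tau>k)\bigr)>0\ .
$$

b) We have $\sum_{i<j}x_{ij}^2\le nk^2|\eta|^2\le n\theta^2/2<5n$. Therefore fewer than $n$ of the $x_{ij}$ exceed $\frac52$. For these we bound the corresponding factor of $|\Phi(\tau\eta)|$ by $1\le\sinc x_{ij}/\sinc\theta$, and for the others we use (\ref{sinc}). This gives
$$
|\Phi(\tau\eta)|\le(\sinc\theta)^{-n}\,\Phi(k\eta)\qquad\mbox{for }\tau>k\ .
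$$
Moreover $\Phi(\tau\eta)\ge0$ as long as $\tau\le k\pi/\theta$. Hence
$$
\Psi(\eta)\ge\Phi(k\eta)\Bigl(\frac12-(\sinc\theta)^{-n}\,\P(\tau>k\pi/\theta)\Bigr)\ .
$$
As $k\ge n^2/2$, by (\ref{chernoff}) the last probability is at most $e^{-c_\theta n^2}$ with $c_\theta>0$. The r.h.s. is thus positive for large $n$.

c) Let $\eta=\frac\theta{2k}\,(1,-1,0,\dots,0)\in B_\theta$ and $s=\tau/k$. Then
$$
\Phi(\tau\eta)=\sinc(\theta s)\,\bigl(\sinc(\theta s/2)\bigr)^{2(n-2)}\ .
$$
Choose $\varepsilon>0$ such that $\theta(1\pm\varepsilon)\in(\pi,2\pi)$. There is $b\in(0,1)$, depending only on $\theta$, such that $\sinc(\theta s)\le-b$ and $\sinc(\theta s/2)\ge b$ for $|s-1|\le\varepsilon$. For these values of $s$ we have $\Phi(\tau\eta)\le-b^{2n}$. By (\ref{chernoff}) the remaining values have probability at most $2e^{-c_\theta n^2}$. Since $|\Phi|\le1$,
$$
\Psi(\eta)\le-b^{2n}\bigl(1-2e^{-c_\theta n^2}\bigr)+2e^{-c_\theta n^2}\ ,
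$$
which is negative for large $n$.
\end{proof}

The ball in (\ref{ball}) is contained in $B_\theta$ if $a\ge k^2/(2\theta^2)$, and contains $B_\theta$ if $a\le k^2/(2\theta^2)$. Taking $\theta=\frac52$, Proposition \ref{criterion}, Lemma \ref{sign} a) and Remark \ref{embed} give

\begin{theorem}\label{explicit}
For all $n\ge2$ and $\nu>0$, the kernel $\varphi_\nu(\lambda d)$ is positive definite on $\cP_n(\C)$ and on $\cP_n(\R)$ whenever
$$
\lambda^2\ge\frac{n^3-n}{12}+\frac{(n^2+2\nu)^2}{50}\ \cdotp
$$
\end{theorem}

For instance $e^{-\lambda d}$ is a covariance on the $3\times3$ positive definite matrices for every $\lambda\ge2$. For large $n$ the bound of Theorem \ref{explicit} is optimal on $\cP_n(\C)$ up to the factor $2\pi/5$, as our last result shows.

\begin{theorem}\label{sharp}
There exists $n_1$ such that, for all $n\ge n_1$ and $\nu>0$, the set of admissible values for $\varphi_\nu$ on $\cP_n(\C)$ is a half-line $[\lambda_{n,\nu},\infty)$. As $n\to\infty$, uniformly in $\nu$,
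\begin{equation}\label{asymptotic}
\lambda_{n,\nu}=(1+o(1))\,\frac{n^2+2\nu}{2\sqrt2\,\pi}\ \cdotp
\end{equation}
On $\cP_n(\R)$ every $\lambda\ge\lambda_{n,\nu}$ is admissible, and every admissible $\lambda$ satisfies
$$
\lambda\ge(1-o(1))\,\frac{n^2+8\nu}{16\pi}\ \cdotp
$$
\end{theorem}
\begin{proof}
We write $\rho_m$ and $k_m$ for the values of $\rho$ and $k$ in order $m$. Fix $\theta\in(\pi,2\pi)$ and let
$$
I_m=\Bigl(\,|\rho_m|\ ,\ \frac{k_m}{\sqrt2\,\theta}\,\Bigr]\ .
$$
Since $|\rho_m|\le m^{3/2}$ and $k_m\ge m^2/2$, there is $m_0\ge n_0(\theta)$, independent of $\nu$, such that $|\rho_{m+1}|<k_m/(\sqrt2\,\theta)$ for $m\ge m_0$. From $m_0$ on, the intervals $I_m$ are thus nonempty and consecutive ones overlap.

If $m\ge m_0$ and $\lambda\in I_m$, then $a\le\lambda^2\le k_m^2/(2\theta^2)$. By Proposition \ref{criterion} and Lemma \ref{sign} c), $\lambda$ is not admissible on $\cP_m(\C)$. By Remark \ref{embed} it is not admissible on $\cP_n(\C)$ for any $n\ge m$ either. Taking the union of $I_{m_0},\dots,I_n$, we see that no $\lambda$ with
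$$
|\rho_{m_0}|<\lambda\le\frac{k_n}{\sqrt2\,\theta}
$$
is admissible in order $n$. When $n$ is large, Proposition \ref{small-lambda} excludes the values $\lambda\le|\rho_{m_0}|$ as well.

For large $n$, therefore, all admissible values exceed $k_n/(\sqrt2\,\theta)>|\rho_n|$. They form a closed set, since a pointwise limit of positive definite kernels is positive definite, and this set is nonempty by Theorem \ref{explicit}. By Corollary \ref{monotone} it is a half-line $[\lambda_{n,\nu},\infty)$.

Now fix $\theta'\in(\frac52,\pi)$. Together with Proposition \ref{criterion} and Lemma \ref{sign} b), the preceding argument gives, for large $n$,
$$
\frac{k_n^2}{2\theta^2}\le\lambda_{n,\nu}^2\le|\rho_n|^2+\frac{k_n^2}{2\theta'^{\,2}}\ \cdotp
$$
As $|\rho_n|^2/k_n^2\le1/(3n)$, we obtain (\ref{asymptotic}) by letting $\theta$ and $\theta'$ tend to $\pi$.

Finally, by Remark \ref{embed}, a value that is admissible on $\cP_n(\C)$ is admissible on $\cP_n(\R)$. Conversely, if $\lambda$ is admissible on $\cP_n(\R)$, then $\sqrt2\,\lambda$ is admissible on $\cP_m(\C)$ with $m=\lfloor n/2\rfloor$. Hence $\lambda\ge\lambda_{m,\nu}/\sqrt2$, and the last claim follows from (\ref{asymptotic}).
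\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{tame}]
Extend the basis of $T_y\X$ to an orthonormal frame by parallel transport along the rays. Let $\vartheta^i$ be the dual coframe, $\omega^i_j$ the connection forms and $R^i_{jkl}$ the components of the curvature in this frame. Repeated indices are summed. The pullbacks of these forms by $(s,v)\mapsto\exp_y(sv)$, $0\le s\le1$, can be written as
$$
\vartheta^i=v^i\,ds+\Theta^i_a\,dv^a\ ,\qquad\omega^i_j=\Omega^i_{ja}\,dv^a\ ,
$$
where $\Theta$ and $\Omega$ vanish at $s=0$. The coefficients of $ds\wedge dv^a$ in Cartan's structure equations give
\begin{equation}\label{cartan}
\partial_s\Theta^i_a=\delta^i_a+\Omega^i_{ja}v^j\ ,\qquad\partial_s\Omega^i_{ja}=R^i_{jkl}\,v^k\,\Theta^l_a\ .
\end{equation}
The derivative with respect to $v^a$ of a component of $\nabla^mR$ at $\exp_y(sv)$ is a linear combination of components of $\nabla^{m+1}R$ multiplied by entries of $\Theta$, and of components of $\nabla^mR$ multiplied by entries of $\Omega$. Therefore $\partial_v^\beta R^i_{jkl}$ is a polynomial in the components of the tensors $\nabla^mR$, $m\le|\beta|$, which are bounded, and in the derivatives of $(\Theta,\Omega)$ of order less than $|\beta|$.

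Let $Z_\beta=\partial_v^\beta(\Theta,\Omega)$. Differentiating (\ref{cartan}) we obtain
$$
|\partial_sZ_\beta|\le C|v|\,|Z_\beta|+(1+|v|)\,P_\beta\ ,
$$
where $P_\beta$ is a polynomial in the $|Z_{\beta'}|$, $|\beta'|<|\beta|$, whose coefficients depend only on $\beta$ and on the bounds for the curvature. By Gronwall's lemma and induction on $|\beta|$, we have $|Z_\beta|\le C_\beta e^{C_\beta|v|}$ for $0\le s\le1$.

At $s=1$ the metric is $g_{ab}=\Theta^i_a\Theta^i_b$, which is thus tame. The curvature being nonpositive, Rauch's theorem gives $(g_{ab})\ge I$, and in particular $\det(g_{ab})\ge1$. Hence the inverse matrix $(g^{ab})$, the density $J=\det(g_{ab})^{1/2}$ and $1/J$ are tame. So are the coefficients of $\Delta=J^{-1}\partial_a(Jg^{ab}\partial_b)$.

Finally, let $\kappa>0$ be such that the sectional curvature is at least $-\kappa^2$. The Laplacian comparison theorem (see \cite{Pe} e.g.) gives
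$$
D-1\le r\,\Delta r\le(D-1)\,\kappa r\coth(\kappa r)\le(D-1)\Bigl(1+\frac{\kappa^2r^2}3\Bigr)\ .
$$
As $r\,\Delta r=D-1+r\,\partial_r\log J$, the last assertion follows.
\end{proof}

\begin{remark}\label{tame-bundle}\rm
In the setting of \S5, write the pullback of the connection form of $\mathscr E$, in the radial trivialization, as $\Gamma_a\,dv^a$. Then $\Gamma=0$ at $s=0$ and
$$
\partial_s\Gamma_a=\mathscr F_{kl}\,v^k\,\Theta^l_a\ ,
$$
where $\mathscr F$ is the curvature of $\mathscr E$. We add this equation to (\ref{cartan}) and include $\Gamma$ in $Z_\beta$. The derivatives of the components of $\mathscr F$ have the same form as those of $R$, with $\Gamma$ appearing alongside $\Omega$, so that the induction is unchanged. Hence $\Gamma$ is tame at $s=1$, and so are the coefficients of
$$
\Delta^{\mathscr E}=J^{-1}(\partial_a+\Gamma_a)\,Jg^{ab}\,(\partial_b+\Gamma_b)\ .
$$
\qed
\end{remark}

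\end{document}
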